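# Invariant Tori of the Signum-Thermostated Oscillator, Emphasizing the Golden Ratio and the Absence of an Ergodic Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Sprott's signum thermostat heats or cools a harmonic oscillator with a friction coefficient of fixed size $\alpha$. In their 2019 account of thermostated dynamics Hoover and Hoover reported that it is ergodic once $\alpha$ reaches the golden ratio, and noted that this was not understood. We prove that the statement is false and that no larger threshold can replace it. For every $0<\alpha<2$ the oscillator has infinitely many disjoint invariant solid tori, surrounding explicit periodic orbits. Together they occupy a fixed positive fraction of the high-energy tail of the stationary distribution. Invariant solid tori also occur on open intervals of arbitrarily large $\alpha$. Each torus survives when the switch is replaced by a sufficiently steep hyperbolic tangent. The arguments are analytic and use no simulation.

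## I. Introduction: From Nosé's Thermostat to the Golden Ratio

Nosé's dynamics of 1984, and the Nosé-Hoover form that followed, were designed to generate Gibbs' canonical distribution from a single trajectory [1,2]. For this the flow must be ergodic. The harmonic oscillator soon displayed invariant tori instead [3]. Legoll, Luskin, and Moeckel proved that they exist at weak coupling [4]. Butler extended the weak-coupling theorem to other smooth single-variable thermostats [5], including the logistic thermostat of Tapias, Bravetti, and Sanders [6]. These theorems leave open the strong couplings at which simulations appear ergodic.

In 2018 Sprott introduced the limiting on-off control [7]:

$$\{\ \dot q=p\ ;\ \dot p=-q-\alpha\,{\rm sgn}(\zeta)\,p\ ;\ \dot\zeta=p^2-1\ \}\qquad[\ \text{Signum Oscillator}\ ].$$

With $H=(q^2+p^2)/2$ and $\mathcal E=H+\alpha|\zeta|$, its stationary probability $\mu$ has density $(\alpha/4\pi)e^{-\mathcal E}$.

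Hoover and Hoover's review [8] reports ergodicity for $\alpha\ge(1+\sqrt5)/2$ and illustrates it at that value. Their 2020 survey quotes $\alpha>1.7$ [9]. In 2024 Sprott found this model to be the fastest mixing of six oscillators regarded as ergodic [10], work that received the Snook Prize [11]. All of this evidence is numerical. We know of no earlier rigorous result on the ergodicity of the signum oscillator.

An invariant solid torus has probability strictly between zero and one, so it rules out ergodicity. We prove three statements.

**[ 1 ] Tori for every underdamped friction.** *Let $\alpha=2\cos\phi$ with $0<\phi<\pi/2$, and put $E_n=2(\phi+n\pi)\cot\phi$. For every sufficiently large integer $n$ the orbit through*

$$(q,p,\zeta)=\Big(0,\ \sqrt{2E_n/(1-e^{-E_n})},\ 0\Big)$$

*is periodic and lies in the interior of an invariant solid torus $\mathcal T_n$. These tori are disjoint. The probability $\mu(\mathcal T_n)$ lies between two positive constant multiples of $n^2e^{-E_n}$, and*

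$$\liminf_{E\to\infty}\ \mu\Big(\bigcup_n\mathcal T_n\ \Big|\ \mathcal E>E\Big)>0 .$$

The golden ratio is the case $\phi=\pi/5$.

**[ 2 ] Tori at arbitrarily strong friction.** *For all large integers $N$ there are numbers $\alpha_N$ and $\eta_N>0$ such that the oscillator has an invariant solid torus whenever $\alpha_N<\alpha<\alpha_N+\eta_N$. The $\alpha_N$ increase strictly to infinity, and $\alpha_N=O(N\sqrt{\ln N})$.*

**[ 3 ] Smooth switches.** *Each of these tori persists when ${\rm sgn}(\zeta)$ is replaced by $\tanh(\zeta/\delta)$ with $\delta>0$ sufficiently small.*

Section II reduces the flow to an area-preserving map. Section III gives a criterion for invariant discs of such maps. Sections IV, V, and VI prove the three statements in turn. Section VII lists what remains unsettled.

## II. Cooling Flights, Heating Flights, and Liouville's Theorem

The strain rate of a comoving phase volume $\otimes$ equals the rate of change of $\mathcal E$:

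$$\dot\otimes/\otimes=\partial\dot p/\partial p=-\alpha\,{\rm sgn}(\zeta)=\dot{\mathcal E}.\tag{1}$$

Thus $e^{-\mathcal E}\otimes$ is constant, which is why $\mu$ is stationary.

Call a crossing of $\zeta=0$ with $p^2\ne1$ a *switch*, and the arc between successive switches a *flight*. The orbits we construct never meet the exceptional lines $\zeta=0$, $p^2=1$, so no convention is needed there.

A cooling flight has $\zeta>0$. It starts with $|p|>1$ and ends with $|p|<1$. Writing $x=(q,p)$, we have along it

$$x(t)=e^{tA}x(0)\ ;\qquad A=\begin{pmatrix}0&1\\-1&-\alpha\end{pmatrix}\ ;\qquad \alpha\zeta(t)=H(0)-H(t)-\alpha t .\tag{2}$$

Its duration $\tau$ is the first positive zero of $\zeta$. By the implicit function theorem the cooling map $C:x(0)\mapsto x(\tau)$ is locally analytic in $x(0)$ and $\alpha$. It is odd, $C(-x)=-C(x)$.

Let $R(q,p)=(-q,p)$. Either $R$ or $-R$, combined with $(\zeta,t)\to(-\zeta,-t)$, carries solutions to solutions. Heating flights are therefore mirror images of cooling flights, and the heating map is

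$$RC^{-1}R=(-R)C^{-1}(-R).$$

Both maps preserve the flux measure

$$|p^2-1|\,e^{-H}dq\,dp .\tag{3}$$

If a small closed disc returns onto itself after several flights, without meeting itself earlier, its orbits sweep out an invariant solid torus. Our task is to find such discs.

## III. Islands from Tangent Mirrors

Locating periodic orbits at intersections of symmetry lines is a standard device for reversible maps [12]. We need the case in which two such lines are nearly tangent. Our rescaling follows the approach of Simó and of Aharonov and Elias to parabolic fixed points [13,14]. We give the proof because we need a version for sequences of maps, with no nondegeneracy assumption on the tangency.

We use **Moser's small twist theorem** [15,16]. There is an integer $\ell$, and for each annulus $I_1\le I\le I_2$ a number $\eta>0$, with the following property. Consider an embedding

$$\theta'=\theta+\epsilon(I+g_1)\ ;\qquad I'=I+\epsilon g_2\ ;\qquad 0<\epsilon<1,$$

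with $\|g_1\|_{C^\ell}+\|g_2\|_{C^\ell}<\eta$. If every simple closed curve encircling the annulus meets its image, then there is an invariant curve which is a graph over $\theta$. The number $\eta$ does not depend on $\epsilon$.

Say that a map $T$ has a *robust island* at a point if there are a closed disc $B$ and a neighborhood $B_0\subset B$ of the point with this property: every map sufficiently close to $T$ in $C^\ell(B)$ which preserves a positive density has an invariant closed disc $D$, with $B_0\subset D\subset B$.

**The Mirror Lemma.** *Write $R(u,v)=(u,-v)$. Let real-analytic maps $\Phi_k=(U_k,V_k)$ converge, uniformly on a complex neighborhood of the origin, to a local diffeomorphism $\Phi=(U,V)$. Suppose that $V(u,0)\not\equiv0$ and that at the origin*

$$V=V_u=0\ ;\qquad U_v\neq0 .$$

*Let $\sigma$ be the sign of $U_uU_vV_v$ there. Suppose that $\sigma V_k(u,0)$ passes from positive to negative at points $u_k\to0$. Then for all large $k$ the map $T_k=R\Phi_k^{-1}R\Phi_k$ has a robust island at $(u_k,0)$, with $B$ shrinking to the origin as $k\to\infty$.*

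*Proof.* It is enough to show that every subsequence has a further subsequence along which the conclusion holds.

Invertibility gives $U_uV_v\ne0$ at the origin. So $V_k=0$ is a graph $v=\gamma_k(u)$, and $V_k(u,0)/\gamma_k(u)$ has the sign of $-V_v$. Use $m=v-\gamma_k(u)$ as the second coordinate. The involution $\Phi_k^{-1}R\Phi_k$ fixes the line $m=0$ pointwise and reverses orientation. The reflection $R$ sends $m$ to $-m-2\gamma_k(u)$. Hence $T_k$ has the form

$$u'=u+\beta_k(u)m+O(m^2)\ ;\qquad m'=m-2\gamma_k(u')+O(m^2),\tag{4}$$

with uniformly analytic remainders. Differentiating the limiting involution at the origin shows that $\beta_k(u)\to\beta=2U_v/U_u\neq0$ as $k\to\infty$ and $u\to0$. By hypothesis $\beta\gamma_k$ passes from negative to positive at $u_k$.

The limit of $\gamma_k$ has a zero of finite order $d\geq2$. Thus $\gamma_k$ is a nonvanishing factor, with a nonvanishing limit, times a monic polynomial of degree $d$ whose roots tend to zero. Along a subsequence the root $u_k$ has a fixed odd multiplicity $j$. Choose a length $\rho_k\to0$ as follows:

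- If $j=1$, take the distance from $u_k$ to the nearest other complex root.
- If $j\ge3$, take $\rho_k$ negligible compared with the distance to any other root.

Let $\kappa_k$ be the coefficient of $X^j$ in $\gamma_k(u_k+\rho_kX)$. Then $\beta\kappa_k>0$, and $\kappa_k/\rho_k\to0$ because $d\ge2$. Along a further subsequence,

$$\gamma_k(u_k+\rho_kX)/\kappa_k\longrightarrow\Pi(X)=X^j\prod_i(1-c_iX),\qquad |c_i|\le1 .$$

The real polynomial $\Pi$ has degree at least two, since some $|c_i|=1$ when $j=1$.

Put $\epsilon=(2\beta\kappa_k/\rho_k)^{1/2}$, $u=u_k+\rho_kX$, and $m=\rho_k\epsilon Y/\beta$. Equation (4) becomes

$$X'=X+\epsilon Y+o(\epsilon)\ ;\qquad Y'=Y-\epsilon\,\Pi(X)+o(\epsilon).\tag{5}$$

The errors are uniform on bounded complex sets, and hence in $C^\ell$ on bounded real sets.

To leading order (5) is a time step $\epsilon$ for the Hamiltonian $Y^2/2+\int_0^X\Pi$, which has a strict minimum at the origin. The period of the surrounding ovals is not constant:

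- If $\Pi$ has another real zero, the period diverges as the ovals approach the first critical level.
- Otherwise the potential is a single well of degree at least four, and the period tends to zero at high energy.

Choose an annulus of ovals on which the frequency has nonzero derivative. With the angle and the frequency as coordinates, (5) takes Moser's form with $g_1,g_2\to0$.

Fix a large $k$ and take a nearby map preserving a positive density. An encircling curve and its image enclose equal areas, and both enclose the origin, so they meet. Moser's theorem supplies an invariant curve. The disc it bounds is invariant and contains the hole of the annulus. ∎

## IV. The Underdamped Oscillator at Large Amplitude

### A. Explicit Periodic Orbits

Let $\alpha=2\cos\phi$ and $\omega=\sin\phi$. The cooling solution starting at $(0,1)$ is

$$z(t)=\omega^{-1}e^{-\alpha t/2}\big(\sin\omega t,\ \sin(\phi-\omega t)\big).$$

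At the times $t_n=(\phi+n\pi)/\omega=E_n/\alpha$ it reaches $\big((-1)^ne^{-E_n/2},\,0\big)$.

By (2), a flight starting on $q=0$ with $H=E_n/(1-e^{-E_n})$ returns to $\zeta=0$ at time $t_n$. We check below that this is its first return. The flight joins the fixed line of $R$ to the fixed line of $-R$. Its four symmetric copies therefore close up into the periodic orbit of statement [ 1 ].

### B. The Limiting Map

Near the starting point use coordinates $(u,v)$ defined by

$$H=E_n+\alpha u\ ;\qquad v=q/p\ ;\qquad p>0 .$$

In these coordinates $R(u,v)=(u,-v)$. Let $t(v)=v+O(v^2)$ be the time near zero at which $z$ has $q/p=v$. Put

$$L(v)=\ln|z(t(v))|=-\alpha v+O(v^2).$$

The starting point is then $\sqrt{2H}\,e^{-L(v)}z(t(v))$.

Take $(u,v)$ in a small real neighborhood of zero and $n$ large. For a fixed initial time $p^2>1$, and during that time $H$ falls by a fixed fraction $c$. Since $H$ never increases during cooling, (2) gives $\zeta>0$ for $0<t<cH(0)/\alpha$. At all later times $H(t)=O(H(0)e^{-\alpha t})<1/2$, so $\dot\zeta<0$. The expression (2) for $\zeta$ thus has exactly one positive zero.

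That zero solves

$$\tau=t_n+u-H(\tau)/\alpha .$$

For complex $(u,v)$ near zero and $|\tau-t_n|\le1$, the last term is $O(E_ne^{-E_n})$. Rouché's theorem gives an analytic solution $\tau=t_n+u+o(1)$. Define $y(\xi)=e^{\xi A}(1,0)$ and $\nu_n=(-1)^n\sqrt{2E_n}\,e^{-E_n/2}$. Uniformly on a complex neighborhood of the origin,

$$C(u,v)/\nu_n\longrightarrow C_\infty(u,v)=e^{-L(v)}\,y\big(u+t(v)\big).\tag{6}$$

The limit is a local diffeomorphism. Its two partial derivatives at the origin are $(0,-1)$ and $(\alpha,-1)$.

Let $\Phi_n=C^{-1}(-R)C$, an involution near our starting point. Two flights give the map $-R\Phi_n$. Because $C$ is odd, four flights give

$$R\Phi_nR\Phi_n=R\Phi_n^{-1}R\Phi_n .$$

The factor $\nu_n$ cancels in $\Phi_n$. So (6) implies analytic convergence of $\Phi_n$ to $\Phi=C_\infty^{-1}(-R)C_\infty$.

### C. A Quartic Well for Every $\alpha<2$

Write $\Phi(u,v)=(U,V)$, $\xi=u+t(v)$, and $\tilde\xi=U+t(V)$. The reflection $-R$ reverses $p/q$ and preserves length. Along $y$ we have

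$$p/q=-\xi+O(\xi^2)\ ;\qquad \frac{d}{d\xi}\ln|y|=-\frac{\alpha p^2}{q^2+p^2}=-\alpha\xi^2+O(\xi^3).$$

Matching slopes gives $\tilde\xi=-\xi+O(\xi^2)$. Matching lengths then gives

$$L(V)-L(v)=\ln|y(\tilde\xi)|-\ln|y(\xi)|=\tfrac23\alpha\xi^3+O(\xi^4).$$

Consequently, at the origin,

$$U_u=-1\ ;\quad U_v=-2\ ;\quad V_v=1\ ;\quad V(u,0)=-\tfrac23u^3+O(u^4).\tag{7}$$

The friction $\alpha$ has dropped out. Here $\sigma=+1$, and $V(u,0)$ passes from positive to negative at zero.

Apply the Mirror Lemma to the constant sequence $\Phi_k=\Phi$, with $u_k=0$. The map $R\Phi^{-1}R\Phi$ has a robust island at the origin, and its disc $B$ can be taken as small as we please.

The true four-flight maps converge to this map and preserve (3). For all large $n$ they therefore have invariant discs $D_n$ with $B_0\subset D_n\subset B$, where $B_0$ and $B$ do not depend on $n$. The periodic orbit has $v=0$ and $u\to0$, so it starts inside $B_0$.

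The three intermediate images of $D_n$ have $|p|<1$ or $p<-1$, and so miss $D_n$. Thus $D_n$ sweeps out a solid torus $\mathcal T_n$. We take $B$ small enough that every switch of $\mathcal T_n$ with $|p|>1$ has

$$|H-E_n|<\min(1,\ \pi\cot\phi).$$

Successive $E_n$ differ by $2\pi\cot\phi$, so the tori are disjoint.

### D. The Probability of the Tori

In the present coordinates the flux (3) is

$$\alpha e^{-E_n-\alpha u}\left[\frac{2(E_n+\alpha u)}{1+v^2}-1\right]\frac{du\,dv}{1+v^2}.$$

The flux through $D_n$ is therefore comparable to $E_ne^{-E_n}$. The return time is $4t_n+O(1)$. Their product shows that $\mu(\mathcal T_n)$ is comparable to $n^2e^{-E_n}$.

Under $\mu$ the variables $H$ and $\alpha|\zeta|$ are independent unit exponentials, so $\mu(\mathcal E>E)=(1+E)e^{-E}$. Given a large $E$, choose the first $n$ with $E_n\ge E+2$. By (1), orbits leaving $D_n$ keep $\mathcal E>E$ for a time $1/\alpha$. These arcs have probability comparable to $E_ne^{-E_n}$. Since $E_n-E$ is bounded, this is at least a constant times $(1+E)e^{-E}$. Statement [ 1 ] is proved. ∎

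## V. The Overdamped Oscillator at Strong Friction

For $\alpha>2$ a flight no longer spirals, and the orbits of Section IV disappear. We use instead one long cooling flight, whose endpoint folds back as the initial momentum increases. Many short flights follow it. Throughout this section $\alpha\ge\alpha_*$, where $\alpha_*$ is a sufficiently large constant.

### A. A Sign Rule for Flights

The short flights are controlled by an invariant cone, in the manner familiar from hyperbolic dynamics [17].

**The Sign Rule.** *Suppose that $p\neq0$ and $\alpha(\alpha+q/p)>2$ throughout a cooling flight. Then the Jacobian matrix of $C$ in the variables $(q,p)$ has a positive first row, a negative second row, and a negative determinant.*

*Proof.* By oddness we may take $p>0$. Use $q$ as the independent variable, with subscripts $0$ and $f$ for the two ends of the flight. Define

$$P=\alpha+\frac qp\ ;\quad \chi=\frac1p-p\ ;\quad W=\exp\int_{q_0}^q\frac{q\,dq}{p^2}\ ;\quad g=\frac{W}{pP^2}.$$

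Then $dp/dq=-P<0$, and the return to $\zeta=0$ reads $\int_{q_0}^{q_f}\chi\,dq=0$. Differentiation gives

$$\frac{d\chi}{dq}=(1+p^{-2})P\ ;\qquad \frac{d}{dq}\frac WP=-g\ ;\qquad \frac{d\ln g}{dq}=\frac{\alpha-2/P}{p}>0 .$$

Thus $\chi$ increases from negative to positive values, with integral zero, while $g$ increases. It follows that $M=\int\chi g\,dq>0$.

Now vary the starting point. At fixed $q$ the momentum changes by $\psi W$, where $\psi=\delta p_0+P_0\,\delta q_0$. Varying the return condition and integrating by parts gives

$$\chi_f\,\delta q_f-\chi_0\,\delta q_0=\psi\int\frac WP\,d\chi=\psi\left[\frac{\chi_fW_f}{P_f}-\frac{\chi_0}{P_0}+M\right].$$

Also $\delta p_f=\psi W_f-P_f\,\delta q_f$. Solving these two equations,

$$\delta q_f=\frac{W_f}{P_f}\psi+\Delta\ ;\qquad \delta p_f=-P_f\Delta\ ;\qquad \Delta=\frac{M\psi+|\chi_0|\,\delta p_0/P_0}{\chi_f}.$$

Both $\psi$ and $\Delta$ have positive coefficients in $(\delta q_0,\delta p_0)$. The determinant is $-W_f|\chi_0|/\chi_f<0$. ∎

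Such a cooling flight takes variations $(\delta q,\delta p)$ with signs $(+,+)$ to signs $(+,-)$. The Jacobian of the mirror heating map $RC^{-1}R$ has a positive first column and a negative second column. It takes $(+,-)$ back to $(+,+)$.

### B. A Long Flight with a Fold

Start at $(q,p,\zeta)=(v,\alpha u,0)$, with $\frac12\le u\le2$ and $v$ near zero. Write $(q_j,p_j)$ for the $j$th subsequent switch.

Let $\lambda=\alpha^{-1}+O(\alpha^{-3})$ be the smaller root of $\lambda+1/\lambda=\alpha$. During cooling

$$a=q+\lambda p\propto e^{-\lambda t}\ ;\qquad b=p+\lambda q\propto e^{-t/\lambda},$$

and $(q,p)=(a-\lambda b,\ b-\lambda a)/(1-\lambda^2)$. The momentum decreases as long as it is positive, and it never reaches $-1$. So $\dot\zeta$ changes sign once, and (2) has just one positive zero.

For $|\tau-\alpha u^2/2|\le1$ we have $a=O(1)$, while $b$ is exponentially small in $\alpha^2$. Equation (2) then gives $\tau=\alpha u^2/2+O(1/\alpha)$. As in Section IV, this holds on a fixed complex neighborhood of the starting segment. Therefore, as $\alpha\to\infty$,

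$$(q_1,\ \alpha p_1)\longrightarrow(u+v)\,e^{-u^2/2}\,(1,-1),\tag{8}$$

together with derivatives. For $v=0$ and $\alpha\ge\alpha_*$ we obtain three facts:

- $\frac14<q_1<\frac23$ and $p_1<0$.
- $\partial_v(q_1,p_1)$ has signs $(+,-)$ for every $u$.
- $\partial_u(q_1,p_1)$ has signs $(+,-)$ at $u=\frac12$ and signs $(-,+)$ at $u=2$.

### C. The Descent to $q=0$

Set $v=0$. Call the motion from switch 1 until $q$ first vanishes the *descent*, and write $w=q/p$.

**The descent takes a finite time, with $p<0$ throughout.** By (1), the function $G=\mathcal E-\ln|p|$ obeys $\dot G=w$, which is negative while $q>0>p$. Its initial value is $G_1=\ln\alpha+O(1)$. Hence $p\le-e^{-G_1}$, and $q$ decreases to zero in finite time. The same bound on $G$ gives $p^2=O(\ln\alpha)$ and $\mathcal E=O(\ln\alpha)$.

**From switch 2 onward, $|w|\le2\alpha/3$.** Consider

$$G^*=G+\ln q-q^2/2=\ln|w|+p^2/2+\alpha|\zeta| .$$

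It decreases at least as fast as $G$, because $q<1$ is decreasing. By (8) it starts at $\ln\alpha+o(1)$.

During the first heating flight $p^2$ increases strictly, so this flight can end only at a genuine switch, with $|p|>1$. Meanwhile $r=|w|$ obeys $\dot r=-(1+\alpha r+r^2)$, and falls from $r_1=\alpha(1+o(1))$ to below one. So $G$ drops by at least

$$\int_1^{r_1}\frac{r\,dr}{1+\alpha r+r^2}\ \ge\ \ln\frac{\alpha+r_1+1}{\alpha+2}=\ln2+o(1).$$

Afterward $|w|\le e^{G^*}\le(\frac12+o(1))\alpha$, as claimed.

**The descent has finitely many switches and avoids the exceptional lines.** Let

$$K=\tfrac12(p^2-1)-\ln|p|+\alpha|\zeta|+w\zeta .$$

Direct differentiation gives $\dot K=[\,1+w^2+\alpha\,{\rm sgn}(\zeta)\,w\,]\,\zeta$. From switch 2 onward $K\ge\alpha|\zeta|/3$, so $|\dot K|\le c(\alpha)K$.

At switch 2 we have $K>0$. By Gronwall's inequality $K$ stays above a positive constant for the rest of the descent. Thus $|p^2-1|$ is bounded below at every later zero of $\zeta$. Each flight passes through $p^2=1$ and $\dot p$ is bounded, so the flight times are bounded below.

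**The descent has many switches.** Integrating the equation for $\dot p$ over a flight, or part of one, gives $\alpha|\Delta q|\le|\Delta p|+\Delta t$. By (1), $\Delta t=|\Delta\mathcal E|/\alpha$. Hence $|\Delta q|=O(\sqrt{\ln\alpha}/\alpha)$.

Let $\mathcal N(u,\alpha)$ count the switches of the descent with $q>0$, including switch 1. We have shown that, for a constant $c>0$,

$$c\,\alpha/\sqrt{\ln\alpha}\ \le\ \mathcal N(u,\alpha)<\infty .\tag{9}$$

All crossings of $\zeta=0$, and the final crossing of $q=0$, are transverse. So in a small neighborhood of any $(u,\alpha)$ the count $\mathcal N$ either keeps its value or rises by one. A rise is possible only if the descent ends exactly at a switch. In particular $\mathcal N$ is bounded on compact sets.

Finally, the Sign Rule applies to every complete flight of the descent. The cooling flights have $\alpha+w\ge\alpha/3$. The mirror images of the heating flights have $q/p\ge0$. Propagating the signs from Section V.B, at every switch $j$ of the descent,

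$$\partial_vp_j\ne0\ ;\qquad \partial_uq_j>0\ \text{ if }u=\tfrac12\ ;\qquad \partial_uq_j<0\ \text{ if }u=2 .\tag{10}$$

### D. The Birth of the Tori

Take $N>1+\max_u\mathcal N(u,\alpha_*)$. The set of $(u,\alpha)$ with $\mathcal N\ge N$ is relatively open, and it is nonempty by (9). Let $\alpha_N$ be the infimum of $\alpha$ on this set. Let $(u_*,\alpha_N)$ be a limit of points in it.

Then $\mathcal N(u_*,\alpha_N)\ge N-1$, so $\alpha_N>\alpha_*$. By openness no point with $\alpha=\alpha_N$ belongs to the set. Consequently $\mathcal N(u_*,\alpha_N)=N-1$, and this descent ends exactly at switch $N$.

It follows, on applying this to $N+1$, that $\alpha_N<\alpha_{N+1}$. Boundedness of $\mathcal N$ on compact sets gives $\alpha_N\to\infty$. Inequality (9) gives $\alpha_N=O(N\sqrt{\ln N})$.

Near $(u,v,\alpha)=(u_*,0,\alpha_N)$ define the analytic map

$$\Phi_\alpha(u,v)=(U,V)=(p_N,q_N).$$

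It is a local diffeomorphism in $(u,v)$. Reversibility shows that $R\Phi_\alpha^{-1}R\Phi_\alpha$ is the return map after $2N$ flights. On $v=0$, the condition $\mathcal N\geq N$ is locally equivalent to $V>0$. We now check the hypotheses of the Mirror Lemma at $(u_*,0)$.

**Tangency.** Let $Z$ be the set of $u\in[\frac12,2]$ whose descent, for $\alpha=\alpha_N$, ends at switch $N$. It is closed, by transversality. It contains neither endpoint, since (10) would then give a neighboring $u$ with $q_N>0$. So $u_*$ is an interior local maximum of $V(u,0;\alpha_N)$, and $V=V_u=0$ there. Also $U_v\ne0$, by (10).

**Finite order.** Suppose $Z$ contained an interval. By analyticity, a maximal such interval could be extended past any endpoint lying inside $(\frac12,2)$. It would therefore reach $\frac12$ or $2$, which is impossible. So $V(u,0;\alpha_N)\not\equiv0$, and $u_*$ is a strict local maximum.

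**Sign changes.** By Weierstrass preparation, $-V(u,0;\alpha)$ is a positive factor times a monic polynomial in $u-u_*$ of even degree. Its coefficients are analytic in $\alpha$, and its roots tend to $u_*$ as $\alpha\to\alpha_N$.

By the Tarski-Seidenberg theorem, whether this polynomial takes a negative value is decided by the signs of finitely many polynomials in its coefficients. These are analytic functions of $\alpha$, so their signs are constant on some interval just to the right of $\alpha_N$. By the choice of $(u_*,\alpha_N)$, negative values occur for a sequence of $\alpha$ decreasing to $\alpha_N$. They therefore occur throughout that interval.

For these $\alpha$ the function $V(u,0;\alpha)$ changes sign in both directions, at points tending to $u_*$. One of the two directions is the one the Mirror Lemma requires, whatever the value of $\sigma$.

The lemma thus applies to every sequence of $\alpha$ decreasing to $\alpha_N$. There is a robust island for all $\alpha$ in some interval $(\alpha_N,\alpha_N+\eta_N)$. The return map preserves (3), so it has an invariant disc.

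The $2N$ switches of the orbit at $(u_*,\alpha_N)$ are distinct. Indeed $q_1>\dots>q_{N-1}>0$, their mirror images have $q<0$, and the two switches on $q=0$ have momenta of opposite sign. A small invariant disc therefore sweeps out a solid torus. Statement [ 2 ] is proved. ∎

## VI. Smooth Versions of the Switch

Replace ${\rm sgn}(\zeta)$ by $\tanh(\zeta/\delta)$. The stationary density becomes proportional to $e^{-H}[\cosh(\zeta/\delta)]^{-\alpha\delta}$. The return map to $\zeta=0$ still preserves (3).

Fix one of the islands found above. Near each of its finitely many switches use $\zeta$ as the independent variable:

$$\frac{d(q,p)}{d\zeta}=\frac{\big(p,\ -q-\alpha\tanh(\zeta/\delta)\,p\big)}{p^2-1}.$$

The right side and its $(q,p)$ derivatives are bounded uniformly in $\delta$, and they converge for $\zeta\ne0$. Gronwall's inequality, applied to this equation and its variational equations, gives $C^\ell$ convergence of the passage through the switch. Away from $\zeta=0$ the vector fields converge with all derivatives.

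The return maps therefore converge in $C^\ell$ as $\delta\to0$. Both constructions produced invariant discs for every sufficiently close map preserving a positive density, so statement [ 3 ] follows. ∎

## VII. Future Problems for On-Off Thermostats

The golden ratio is not a threshold for ergodicity, and neither is any other value of $\alpha$. It may still mark the loss of the islands that are large enough to see. At the golden ratio $E_n\simeq8.65\,(n+\frac15)$, so the probabilities of successive tori fall by a factor approaching $e^{8.65}$. This suggests why Poincaré sections can look uniform. Nevertheless, an orbit starting outside these tori is excluded from a fixed fraction of the states with large $\mathcal E$.

Our estimates do not give the first $n$ at which $\mathcal T_n$ exists, the value of $\alpha_*$, or the widths $\eta_N$. Validated numerical integration could supply some of these. We also have not decided ergodicity at $\alpha=2$, or for $\alpha>2$ outside our intervals. The fold in (8) resembles those that produce abundant islands in the standard map [18]. It would be worthwhile to learn whether the nonergodic values are dense in $\alpha>2$, and whether the signum oscillator is ergodic for even one value of $\alpha$.
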